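\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\GHto}{\stackrel{\mathrm{GH}}{\longrightarrow}}
\newcommand{\Fto}{\stackrel{\mathcal{F}}{\longrightarrow}}
\newcommand{\mass}{{\mathbf M}}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[A Short Proof of Stability of the PMT under IMCF]
{A Short Proof of the Stability of the Positive Mass Theorem for Regions
Foliated by Inverse Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Allen's stability theorems for regions of
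nonnegative scalar curvature that are foliated by Inverse Mean Curvature Flow
(IMCF) and have Hawking mass tending to zero, including the case where the
flow degenerates at the boundary. We show directly that the metric tensors
converge to the flat metric, uniformly away from the boundary. Convergence of
distances and Sormani--Wenger Intrinsic Flat (SWIF) convergence then follow
from a retraction and a linear homotopy. Three of the original hypotheses are
not needed, and Gromov--Hausdorff (GH) convergence holds in the degenerate
case as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the Positive Mass Theorem (PMT) \cite{SY,W}, a complete asymptotically flat
three-manifold of nonnegative scalar curvature has nonnegative mass, and only
Euclidean space has mass zero. The stability problem asks in what sense a
manifold of small mass is nearly Euclidean.

Lee and Sormani \cite{LS} conjectured that stability holds in the SWIF sense,
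and proved it under rotational symmetry. Huang, Lee and Sormani \cite{HLS}
studied graphs. Dong and Song \cite{DS} obtained measured GH stability in
general, after removing sets of small boundary area. We refer to Sormani
\cite{So} for a recent survey.

Starting from the rigidity argument of Huisken and Ilmanen \cite{HI}, Allen
studied regions foliated by a smooth solution of IMCF. He proved $L^2$
stability in \cite{A2}, and $W^{1,2}$ stability under stronger hypotheses in
\cite{A3}. Our subject is his paper \cite{A1}, which proves uniform, GH and
SWIF stability when the flow is uniformly controlled, and SWIF stability when
that control is lost at the boundary. We obtain its four theorems from one
short argument.

We write $g$, $\nu$, $H$, $A$, $\mathring A$ and $K$ for the metric, outward
normal, mean curvature, second fundamental form, trace-free second fundamental
form and Gauss curvature of a surface $\Sigma$. The ambient Ricci and scalar
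curvatures are $Rc$ and $R$, and the Hawking mass is
\begin{equation*}
m_H(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}
\left(1-\frac1{16\pi}\int_\Sigma H^2\,d\mu\right).
\end{equation*}

\begin{Def}\label{def:class}
Fix $r_0,T>0$ and put $r=r(t)=r_0e^{t/2}$. The class $\mathcal M_{r_0}^T$
consists of the compact three-dimensional regions $U_T$ with $R\ge0$ that are
foliated by spheres $\Sigma_t$, $0\le t\le T$, in the following way. For
$0<t<T$ the leaves move smoothly with velocity $\nu/H$ and satisfy
\begin{equation*}
H>0,\qquad |\Sigma_t|=4\pi r^2,\qquad m_H(\Sigma_t)\ge0.
\end{equation*}
The flow may be singular at $t=0$ and $t=T$. The boundary leaves need only be
$C^1$ limits of the others, as at the jump times of a weak solution.
\end{Def}

Let $\sigma$ be the unit round metric on $S^2$. As in \cite{A1}, we identify
each region $U_T^i$ of a sequence with $S^2\times[0,T]$ by carrying an area
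preserving parameterization of one leaf along the flow. Then
$d\mu_t^i=r^2d\sigma$, and the metrics of $U_T^i$ and of the flat annulus are
\begin{equation*}
\hat g^i=H_i^{-2}\,dt^2+g^i(t),\qquad
\delta=\frac{r^2}{4}\,dt^2+r^2\sigma .
\end{equation*}
H\"older norms are taken with respect to $\delta$, and distances are
intrinsic. A \emph{reparameterization} is a change of coordinates
$(x,t)\mapsto(\phi_i(x),t)$, where $\phi_i$ is a diffeomorphism of $S^2$.

\begin{thm}\label{thm:main}
Let $U_T^i\in\mathcal M_{r_0}^T$ satisfy $m_H(\Sigma_T^i)\to0$. Suppose that,
for some constant $\Lambda$ and some $f\in L^1([0,T])$,
\begin{equation}\label{eq:global}
|A^i|\le\Lambda H_i,\qquad 1/H_i\le f(t)\qquad\text{for }0<t<T,
\end{equation}
and that for every compact interval $J\subset(0,T)$,
\begin{equation}\label{eq:local}
H_i+1/H_i+|Rc^i(\nu,\nu)|+\diam(\Sigma_t^i)\le C_J\qquad\text{for }t\in J.
\end{equation}
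Suppose also that one of the following holds.
\begin{enumerate}
\item[(a)] For some $\alpha>0$, the sequences $K^i$, $R^i$ and
$Rc^i(\nu,\nu)$ are bounded in $C^{0,\alpha}(S^2\times J)$ for every such $J$.
\item[(b)] $g^i\ge(1-o(1))\,r^2\sigma$ uniformly on $S^2\times J$ for every
such $J$.
\end{enumerate}
Then, after reparameterization in case (a), $\hat g^i\to\delta$ locally
uniformly on $S^2\times(0,T)$, and the distances $d_{\hat g^i}$ converge to
$d_\delta$ uniformly on all of $S^2\times[0,T]$. Moreover,
\begin{equation*}
(U_T^i,\hat g^i)\GHto(S^2\times[0,T],\delta),\qquad
(U_T^i,\hat g^i)\Fto(S^2\times[0,T],\delta).
\end{equation*}
\end{thm}

To recover the statements of \cite{A1}, call the sequence \emph{controlled} on
a closed interval $J\subset[0,T]$ if the flows are smooth on $J$ and, on
$S^2\times J$,
\begin{equation*}
0<H_0\le H_i\le H_1,\qquad |A^i|\le A_1,\qquad
|Rc^i(\nu,\nu)|_{C^{0,\alpha}}\le C,
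\end{equation*}
together with one of the two alternatives
\begin{gather}
|K^i|_{C^{0,\alpha}}+|R^i|_{C^{0,\alpha}}+\diam(\Sigma_t^i)\le C,
\label{eq:alt1}\\
(1-C/i)\,r^2\sigma\le g^i\le Cr^2\sigma.\label{eq:alt2}
\end{gather}
The constants may depend on $J$ but not on $i$.

\begin{Cor}[Allen \cite{A1}]\label{cor:allen}
Let $U_T^i\in\mathcal M_{r_0}^T$ satisfy $m_H(\Sigma_T^i)\to0$, and fix one of
the alternatives \eqref{eq:alt1}, \eqref{eq:alt2}. The conclusions of Theorem
\ref{thm:main} hold in both of the following cases.
\begin{enumerate}
\item The sequence is controlled on $[0,T]$.
\item The sequence is controlled on intervals $J_k=[t_1^k,t_2^k]$ with
$t_1^k\to0$ and $t_2^k\to T$. In addition, $1/H_i\le f(t)$ for some
$f\in L^1([0,T])$, and there is a $k_0$ such that $A^i>0$ for
$t\in(0,T)\setminus J_{k_0}$.
\end{enumerate}
\end{Cor}

\begin{rmrk}
Case (1) contains Theorems 1.2 and 1.4 of \cite{A1}, and case (2) contains
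Theorems 1.6 and 1.7. Those theorems also assume a lower bound on an
isoperimetric constant and an almost sharp upper bound on the initial mean
curvature. In case (2) they further assume a lower bound on distances in
$\Sigma_0^i$, and conclude only SWIF convergence. We use none of these three
hypotheses. Whether the last one can be removed was asked in
\cite[Remark 3.16]{A1}. The reparameterization in case (a) is implicit in
\cite{A1} and cannot be avoided (see Example \ref{ex:gauge}).
\end{rmrk}

\begin{rmrk}
The proof in \cite{A1} starts from the $L^2$ theorem of \cite{A2}. Following
Allen and Sormani \cite{AS}, it bounds distances from above along families of
approximating curves and from below by a maximum principle, and then applies a
compactness theorem. Case (2) requires in addition an exhaustion theorem and a
study of minimizing geodesics near the boundary. The later general theorem of
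Allen and Perales \cite{AP} also turns a one-sided bound and integral control
into SWIF convergence, but it needs that bound up to the boundary and does not
give uniform or GH convergence.

Three observations let us omit all of these steps. The equation for $H$ is in
divergence form, so a few lines of Nash's argument \cite{N} make $H$ converge
uniformly. The Gauss equation makes $\det A$ equicontinuous, so the leaves
become uniformly umbilic. Finally, convexity gives $|A|\le H$, so the leaf
metrics hardly change across a thin collar. From \cite{A1,A2} we keep the
integrated Geroch formula, the comparison of leaves through $|A|/H$, the idea
of testing the equation for $H$ to detect curvature, and the use of a pinching
theorem.
\end{rmrk}

In Section \ref{sec:background} we recall the notions of convergence and two
classical facts about surfaces. In Section \ref{sec:estimates} we prove
convergence away from the boundary, and in Section \ref{sec:convergence} we
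pass to the whole region. Section \ref{sec:stability} assembles the proofs.
Section \ref{sec:examples} discusses the meaning of uniform convergence.

\section{Background on Convergence and on Surfaces}\label{sec:background}

\subsection{Uniform, GH and SWIF Convergence}

Metrics $d_i$ on a fixed set converge \emph{uniformly} to $d$ if
$\sup|d_i-d|\to0$. This is the notion used in \cite[Section 2.1]{A1}, and it
implies GH convergence.

A compact oriented Riemannian manifold $M$ defines an integral current
$\cur M$ in the sense of Ambrosio and Kirchheim \cite{AK}. The SWIF distance
$d_{\mathcal F}(M_0,M_1)$ of Sormani and Wenger \cite{SW} is the infimum of
$\mass(V)+\mass(W)$ over distance preserving maps $\varphi_j$ of $M_j$ into a
common complete metric space, and over integral currents $V,W$ there with
\begin{equation*}
\varphi_{1\#}\cur{M_1}-\varphi_{0\#}\cur{M_0}=V+\partial W .
\end{equation*}
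We need only that pushing forward by an $L$-Lipschitz map preserves integral
currents, commutes with $\partial$, and multiplies $k$-dimensional mass by at
most $L^k$ \cite{AK}.

The next lemma is a variant of the estimate in the appendix of \cite{HLS}. Its
proof is the familiar linear homotopy between Kuratowski embeddings (compare
\cite{Gr,SW}).

\begin{lem}\label{lem:flat}
Let $Q,M_0,M_1$ be compact connected oriented Riemannian three-manifolds with
boundary. Let $F_j:Q\to M_j$ be $1$-Lipschitz homeomorphisms which are
orientation preserving $C^1$ diffeomorphisms of the interiors, and put
$d_j(p,q)=d_{M_j}(F_j(p),F_j(q))$. If $|d_1-d_0|\le\epsilon$, where
$\epsilon>0$, then
\begin{equation*}
d_{\mathcal F}(M_0,M_1)\le4\epsilon\,\bigl(\Vol(Q)+|\partial Q|\bigr).
\end{equation*}
\end{lem}

\begin{proof}
Define $\Phi_j:Q\to C^0(Q)$ by $\Phi_j(p)=d_j(p,\cdot)$. The map
$\Phi_j\circ F_j^{-1}$ preserves distances and carries
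$\cur{M_j}=F_{j\#}\cur Q$ to $\Phi_{j\#}\cur Q$. Let $I=[0,\epsilon]$. On
$I\times Q$ the map
\begin{equation*}
h(s,p)=(1-s/\epsilon)\Phi_0(p)+(s/\epsilon)\Phi_1(p)
\end{equation*}
is $1$-Lipschitz in each variable, hence $\sqrt2$-Lipschitz. The estimate
follows by taking masses in
\begin{equation*}
\Phi_{1\#}\cur Q-\Phi_{0\#}\cur Q
=h_\#\cur{I\times\partial Q}+\partial\, h_\#\cur{I\times Q}.\qedhere
\end{equation*}
\end{proof}

\subsection{Sobolev Inequality and Curvature Pinching}

On a closed surface we write $d\omega=d\mu/|\Sigma|$ for the normalized area
measure, $\|\cdot\|_p$ for the norm of $L^p(\omega)$, and
$\bar u=\int u\,d\omega$.

\begin{thm}[Croke {\cite[Theorem 13]{Cr}}]\label{thm:sobolev}
On a closed connected surface with $K\ge-C$, $\diam(\Sigma)\le C$ and
$C^{-1}\le|\Sigma|\le C$, every smooth function $u$ satisfies
\begin{equation}\label{eq:sobolev}
\|u-\bar u\|_2\le\|u-\bar u\|_4\le S\|\nabla u\|_2,
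\end{equation}
where $S$ depends only on $C$.
\end{thm}

Croke states his result as a lower bound on the isoperimetric constant. This
gives $\|\psi\|_2\le C'\|\nabla\psi\|_1$ whenever $\psi$ vanishes on at least
half of the area \cite[Chapter 9]{Li}. Taking $\psi=(u-c)_\pm^2$, with $c$ a
median of $u$, yields \eqref{eq:sobolev}.

\begin{thm}[{\cite[Chapter 10, Theorem 78]{P}}]\label{thm:pinching}
If $\gamma_i$ are smooth metrics on $S^2$ whose Gauss curvatures tend
uniformly to $1$, then there are diffeomorphisms $\phi_i$ such that
$\phi_i^*\gamma_i\to\sigma$ in $C^0$.
\end{thm}

This is the pinching theorem also used in \cite{A1}. The diameter and area
bounds in its general statement follow here from the Bonnet--Myers and
Gauss--Bonnet theorems.

\section{Interior Estimates in IMCF Coordinates}\label{sec:estimates}

In this section we assume the hypotheses of Theorem \ref{thm:main} and usually
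drop the index $i$. We set $t_0=T/2$ and let $J\subset(0,T)$ be any compact
interval with $t_0$ in its interior. Constants $C$ may depend on $J$ but not
on $i$. A term $o(1)$ tends to zero as $i\to\infty$, uniformly on
$S^2\times J$. The operators $\nabla$, $\Div$ and $\Delta$ are those of the
leaves.

\subsection{Evolution Equations and Hawking Mass}

The variation formulas for the speed $1/H$ \cite[Section 1]{HI} and the Gauss
equation read
\begin{gather}
\partial_tg=2A/H,\qquad \partial_t(r^{-2}g)=2r^{-2}\mathring A/H,
\label{eq:g}\\
\partial_tH-\Div(H^{-2}\nabla H)=-\bigl(|A|^2+Rc(\nu,\nu)\bigr)/H,
\label{eq:H}\\
K-\tfrac12R+Rc(\nu,\nu)=\det A=\tfrac14H^2-\tfrac12|\mathring A|^2.
\label{eq:gauss}
\end{gather}
The measure $d\omega=d\sigma/4\pi$ depends on neither $t$ nor $i$. By
\eqref{eq:g} and \eqref{eq:global},
\begin{equation}\label{eq:compare}
g(t)\le e^{2\Lambda|t-s|}g(s)\qquad\text{for }s,t\in(0,T).
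\end{equation}
Since the leaves are spheres, the Hawking mass and Geroch's formula
\cite{Ge}, \cite[Section 5]{HI} take the form
\begin{align*}
m_H(\Sigma_t)&=\frac r2\Bigl(1-\frac{r^2}4\|H\|_2^2\Bigr),\\
\frac d{dt}m_H(\Sigma_t)&=\frac{r^3}8\int
\Bigl(2\frac{|\nabla H|^2}{H^2}+|\mathring A|^2+R\Bigr)d\omega .
\end{align*}
Monotonicity persists at $t=T$, because $\int H^2d\mu$ is lower semicontinuous
under $C^1$ convergence \cite[Section 1]{HI}. Thus
$0\le m_H(\Sigma_t)\le m_H(\Sigma_T)\to0$, and therefore
\begin{equation}\label{eq:small}
\|H(t)\|_2=\frac2r+o(1),\qquad
\int_J\int\bigl(|\nabla H|^2+|\mathring A|^2+R\bigr)\,d\omega\,dt\to0.
\end{equation}
Finally, \eqref{eq:gauss} and $R\ge0$ give $K\ge-C$ for $t\in J$. Hence these
leaves satisfy \eqref{eq:sobolev} with a common constant $S$.

\subsection{Uniform Convergence of the Mean Curvature}

The following lemma is Nash's decay estimate \cite{N} in dual form. We will
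use it twice.

\begin{lem}\label{lem:nash}
Let $g(t)$, $0\le t\le\tau$, be a smooth family of metrics on $S^2$ which have
the same normalized area measure $\omega$ and satisfy \eqref{eq:sobolev}. Let
$a$ and $u$ be smooth functions with $a\ge a_0>0$ and
$|\partial_tu-\Div(a\nabla u)|\le B$. Then
\begin{equation*}
\|u(\tau)-\bar u(\tau)\|_\infty
\le\frac{2S^3}{a_0\tau}\|\nabla u(0)\|_2+2B\tau .
\end{equation*}
\end{lem}

\begin{proof}
Solve the linear equation $\partial_tp=-\Div(a\nabla p)$ backwards from an
arbitrary smooth probability density $p(\tau)$ with respect to $\omega$. By
the maximum principle and the divergence theorem, $p$ remains a probability
density. So $v=p-1$ satisfies $\bar v=0$ and $\|v\|_1\le2$.

Put $y=\|v\|_2$. H\"older's inequality and \eqref{eq:sobolev} give
\begin{equation*}
y^3\le\|v\|_1\|v\|_4^2\le2S^2\|\nabla v\|_2^2,\qquad
(y^2)'=2\int a|\nabla v|^2d\omega\ge\frac{a_0}{S^2}\,y^3 .
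\end{equation*}
If $y(0)>0$, then $y$ stays positive and $(1/y)'\le-a_0/(2S^2)$. In every
case, then, $y(0)\le2S^2/(a_0\tau)$. Integration by parts gives
\begin{equation*}
\Bigl|\frac d{dt}\int uv\,d\omega\Bigr|
=\Bigl|\int\bigl(\partial_tu-\Div(a\nabla u)\bigr)v\,d\omega\Bigr|\le2B,
\end{equation*}
and hence
\begin{equation*}
\Bigl|\int u(\tau)p(\tau)\,d\omega-\bar u(\tau)\Bigr|
\le y(0)\,\|u(0)-\bar u(0)\|_2+2B\tau .
\end{equation*}
Apply \eqref{eq:sobolev} to $u(0)$, and let $p(\tau)$ concentrate at any
point.
\end{proof}

\begin{prop}\label{prop:H}
We have $H=2/r+o(1)$.
\end{prop}

\begin{proof}
Choose a compact interval $J'\subset(0,T)$ containing $J$ in its interior. On
$J'$ the right side of \eqref{eq:H} is bounded and $H^{-2}\ge C^{-1}$. For
$t\in J$ and small $\epsilon>0$, apply Lemma \ref{lem:nash} to $u=H$ on
$[t-\tau,t]$, and average over $\tau\in[\epsilon,2\epsilon]$. This gives
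\begin{equation*}
\|H(t)-\bar H(t)\|_\infty
\le\frac C{\epsilon^2}\int_{J'}\|\nabla H(s)\|_2\,ds+C\epsilon .
\end{equation*}
Let $i\to\infty$, using \eqref{eq:small} on $J'$, and then let
$\epsilon\to0$. We find that the oscillation of $H$ on each leaf is $o(1)$.
The claim follows, since $\|H(t)\|_2=2/r+o(1)$ lies between the minimum and
the maximum of $H(t)$.
\end{proof}

\subsection{Uniform Convergence of the Leaves}

\begin{lem}\label{lem:umbilic}
In case (a), $R=o(1)$, $\det A=r^{-2}+o(1)$ and $|\mathring A|=o(1)$.
\end{lem}

\begin{proof}
The functions $R$ and $\det A-r^{-2}$ are equicontinuous on $S^2\times J$, by
(a) and the first equality in \eqref{eq:gauss}. They tend to zero in
$L^1(d\omega\,dt)$, by \eqref{eq:small}, Proposition \ref{prop:H} and the
second equality in \eqref{eq:gauss}. Hence they tend to zero uniformly. Then
$|\mathring A|^2=\frac12H^2-2\det A=o(1)$.
\end{proof}

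It remains to show that a single leaf is nearly round. We correct its
curvature by a conformal factor, and use \eqref{eq:H} to see that the
correction is small.

\begin{lem}\label{lem:round}
In case (a), put $\kappa=r(t_0)^{-2}$. There are diffeomorphisms $\phi_i$ of
$S^2$ such that $\kappa\,\phi_i^*g^i(t_0)\to\sigma$ in $C^0$.
\end{lem}

\begin{proof}
By Gauss--Bonnet, $K(t_0)$ has mean $\kappa$. So on $(S^2,g(t_0))$ we can solve
\begin{equation*}
\Delta w=K(t_0)-\kappa,\qquad \bar w=0 .
\end{equation*}
By \eqref{eq:sobolev}, the energy of $w$ satisfies
\begin{equation*}
E:=\|\nabla w\|_2^2=-\int wK(t_0)\,d\omega\le C\|w\|_2\le CE^{1/2}.
\end{equation*}
Thus $E$ and $\|w\|_2$ are bounded. Regard $w$ as independent of $t$. By
\eqref{eq:compare}, $\|\nabla w\|_2\le C$ on every leaf.

We claim that $E\to0$. Proposition \ref{prop:H}, Lemma \ref{lem:umbilic} and
\eqref{eq:gauss} give $|A|^2=2r^{-2}+o(1)$ and $Rc(\nu,\nu)=r^{-2}-K+o(1)$.
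So \eqref{eq:H} becomes
\begin{equation*}
\partial_tH-\Div(H^{-2}\nabla H)=\frac r2K-\frac3{2r}+o(1).
\end{equation*}
Multiply by $w$ and integrate over $S^2\times[t_0,t_0+\tau]$, for a fixed
small $\tau>0$. The left side becomes
\begin{equation*}
\int w\bigl(H(t_0+\tau)-H(t_0)\bigr)\,d\omega
+\int_{t_0}^{t_0+\tau}\!\!\int H^{-2}\langle\nabla w,\nabla H\rangle
\,d\omega\,dt .
\end{equation*}
The first term tends to zero by Proposition \ref{prop:H} and $\bar w=0$, and
the second by \eqref{eq:small}. Using $\bar w=0$ on the right side as well, we
obtain
\begin{equation*}
\int_{t_0}^{t_0+\tau}r(t)\int wK(t)\,d\omega\,dt\to0 .
\end{equation*}
Here $|K(t)-K(t_0)|\le C\tau^\alpha$ by (a), so
$\limsup_{i}E\le C\tau^\alpha$. Letting $\tau\to0$ proves the claim.

Now apply Lemma \ref{lem:nash} with the fixed metric $g(t_0)$, with $a=1$ and
with $u=w$. Since $|\Delta w|\le C$, it gives
$\|w\|_\infty\le CE^{1/2}/\tau+C\tau$ for every $\tau>0$. Hence $w\to0$
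uniformly. The metric $\kappa e^{2w}g(t_0)$ has Gauss curvature
\begin{equation*}
\kappa^{-1}e^{-2w}\bigl(K(t_0)-\Delta w\bigr)=e^{-2w}=1+o(1).
\end{equation*}
Apply Theorem \ref{thm:pinching} to this metric, and discard the factor
$e^{2w}=1+o(1)$.
\end{proof}

\begin{prop}\label{prop:leaves}
After reparameterization in case (a), $g^i\to r^2\sigma$ locally uniformly on
$S^2\times(0,T)$.
\end{prop}

\begin{proof}
In case (a), \eqref{eq:g} and Lemma \ref{lem:umbilic} show that every nonzero
$\xi\in TS^2$ satisfies
\begin{equation*}
\bigl|\partial_t\log\bigl(r^{-2}g(\xi,\xi)\bigr)\bigr|
\le2|\mathring A|/H=o(1).
\end{equation*}
So the ratio of the quadratic forms $r^{-2}g(t)$ and $\kappa g(t_0)$ is
$1+o(1)$. This remains true after pulling back by the maps $\phi_i$ of Lemma
\ref{lem:round}, which do not depend on $J$, and the claim follows.

In case (b), the two eigenvalues of $g$ relative to $r^2\sigma$ are at least
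$1-o(1)$. Their product is $1$, because $d\mu_t=r^2d\sigma$. Hence both equal
$1+o(1)$.
\end{proof}

\section{Convergence up to the Boundary}\label{sec:convergence}

We now show that \eqref{eq:global} leaves no room for shortcuts or deep wells
near the boundary.

\begin{prop}\label{prop:global}
Suppose that $U_T^i\in\mathcal M_{r_0}^T$ satisfy \eqref{eq:global} and that,
possibly after reparameterization, $\hat g^i\to\delta$ locally uniformly on
$S^2\times(0,T)$. Then $(U_T^i,\hat g^i)$ converges to
$(S^2\times[0,T],\delta)$ in the uniform, GH and SWIF senses.
\end{prop}

\begin{proof}
The continuous functions $\max_x1/H_i(x,t)$ converge locally uniformly to
$r/2$. Replacing $f$ by their supremum over $i$, we may assume that $f$ is
continuous on $(0,T)$ and that $f\ge r/2$. We may also assume $\Lambda\ge1$,
so that \eqref{eq:compare} holds for $r^2\sigma$ as well as for $g^i$.

For $0<\tau<T/2$, define a retraction $P$ onto $S^2\times[\tau,T-\tau]$ and a
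number $\eta(\tau)$ by
\begin{equation*}
P(x,t)=\bigl(x,\min\{\max\{t,\tau\},T-\tau\}\bigr),\qquad
\eta(\tau)=\int_0^\tau f\,dt+\int_{T-\tau}^Tf\,dt .
\end{equation*}
In each of the metrics $\hat g^i$ and $\delta$, the map $P$ moves points by at
most $\eta(\tau)$. By \eqref{eq:compare}, it multiplies lengths by at most
$e^{\Lambda\tau}$. For large $i$ we have
$e^{-2\tau}\delta\le\hat g^i\le e^{2\tau}\delta$ on the image of $P$.

Given a curve between two interior points, apply $P$ to it and reconnect the
endpoints along flow lines. This shows that
\begin{equation*}
d_{\hat g^i}\le e^{(\Lambda+1)\tau}d_\delta+2\eta(\tau),\qquad
d_\delta\le e^{(\Lambda+1)\tau}d_{\hat g^i}+2\eta(\tau).
\end{equation*}
These inequalities extend to the boundary, since each region is the metric
completion of its interior. Letting $i\to\infty$ and then $\tau\to0$ proves
uniform convergence, and hence GH convergence.

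For SWIF convergence, \eqref{eq:compare} gives
$g^i(t)\le e^{2\Lambda T}g^i(T/2)\le C\sigma$ on all of $(0,T)$. In the
coordinate $s=\int_0^tf$ we therefore have
\begin{equation*}
\hat g^i,\ \delta\ \le\ f^2dt^2+C\sigma=ds^2+C\sigma .
\end{equation*}
Let $Q$ be the fixed compact cylinder $S^2\times[0,\int_0^Tf]$ with the metric
$ds^2+C\sigma$. The map $(x,s)\mapsto(x,t(s))$ is a $1$-Lipschitz
homeomorphism from $Q$ onto $U_T^i$, and also onto the flat annulus. It is a
$C^1$ diffeomorphism of the interiors. It preserves orientation, after a
reflection of $S^2$ if necessary. Lemma \ref{lem:flat} now turns uniform
convergence into SWIF convergence.
\end{proof}

\section{Stability of the PMT}\label{sec:stability}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conclusion of Proposition \ref{prop:H} is unaffected by
reparameterization. Together with Proposition \ref{prop:leaves}, it gives
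$\hat g^i\to\delta$ locally uniformly on $S^2\times(0,T)$. Proposition
\ref{prop:global} gives the remaining conclusions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:allen}]
In both cases, every compact $J\subset(0,T)$ lies in an interval on which the
sequence is controlled. Either alternative bounds the diameters of the leaves,
so \eqref{eq:local} holds. Also \eqref{eq:alt1} gives (a), and \eqref{eq:alt2}
gives (b).

It remains to check \eqref{eq:global}. In case (1), take $\Lambda=A_1/H_0$ and
$f=1/H_0$. In case (2), the function $f$ is given. Outside $J_{k_0}$ the
principal curvatures are positive, so $|A^i|\le H_i$ there. Thus we may take
$\Lambda=\max\{1,A_1/H_0\}$, with the constants belonging to $J_{k_0}$.
\end{proof}

In \cite{A1} the conditions on area and Hawking mass are imposed at $t=0$, or
at the times $t_1^k\to0$. They propagate to every $t\in(0,T)$ by \eqref{eq:g}
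and Geroch's formula, so the regions considered there belong to
$\mathcal M_{r_0}^T$.

\section{An Example and Remarks on Uniform Convergence}\label{sec:examples}

Nothing in this section is needed for the proofs above.

\begin{ex}\label{ex:gauge}
Let $\psi$ be an area preserving diffeomorphism of $S^2$ which is not an
isometry, and let $\hat g^i=\frac{r^2}4dt^2+r^2\psi^*\sigma$ for every $i$.
This is the flat annulus in other coordinates. It satisfies the hypotheses of
case (a), and those of \cite[Theorem 1.2]{A1}, yet its distance function is
not $d_\delta$. So in either theorem uniform convergence can only hold for a
suitable choice of parameterization.
\end{ex}

\begin{rmrk}
For the convergence of distances, that choice can be made area preserving.
After our reparameterization, $d\mu_t^i=\rho_ir^2d\sigma$, where $\rho_i$ is
independent of $t$, has mean one, and tends uniformly to $1$. Moser's
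construction \cite{Mo} gives diffeomorphisms $\chi_i$ with
$\chi_i^*(\rho_i\,d\sigma)=d\sigma$, by integrating the vector fields
\begin{equation*}
-\frac{\nabla_\sigma\Delta_\sigma^{-1}(\rho_i-1)}{1+s(\rho_i-1)},
\qquad 0\le s\le1 .
\end{equation*}
These fields tend uniformly to zero. Hence $\chi_i$ tends uniformly to the
identity, and composing with $\chi_i$ preserves the uniform convergence of
distances.
\end{rmrk}

\begin{rmrk}
Theorem 1.2 of \cite{A1} is case (1) with \eqref{eq:alt1} and the extra
hypothesis $H_i(\cdot,0)^2\le4/r_0^2+C/i$. Under that hypothesis the tensors
themselves converge uniformly on the closed annulus. Indeed,
\eqref{eq:compare} extends the convergence of $g^i$ to $[0,T]$.
Equicontinuity does the same for $\det A$, so
$H\ge2\sqrt{\det A}\ge2/r-o(1)$ on $[0,T]$. By \eqref{eq:H} and the maximum
principle, $\max H(t)\le\max H(s)+C(t-s)$ for $s\le t$. Use this with $s=0$
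and with $s$ close to $T$, and use Proposition \ref{prop:H} in between, to get
$H\le2/r+o(1)$ on $[0,T]$.
\end{rmrk}

\begin{thebibliography}{HLS}

\bibitem[A1]{A1} B. Allen, \emph{Inverse mean curvature flow and the stability
of the positive mass theorem}, arXiv:1807.08822. Numbering follows the version
dated Fall 2021.

\bibitem[A2]{A2} B. Allen, \emph{IMCF and the stability of the PMT and RPI
under $L^2$ convergence}, Ann. Henri Poincar\'e \textbf{19} (2018);
arXiv:1705.00591.

\bibitem[A3]{A3} B. Allen, \emph{Sobolev stability of the positive mass
theorem and Riemannian Penrose inequality using inverse mean curvature flow},
Gen. Relativ. Gravit. \textbf{51} (2019), article 59.

\bibitem[AP]{AP} B. Allen and R. Perales, \emph{Intrinsic flat stability of
manifolds with boundary where volume converges and distance is bounded below},
arXiv:2006.13030.

\bibitem[AS]{AS} B. Allen and C. Sormani, \emph{Contrasting various notions of
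convergence in geometric analysis}, Pacific J. Math. \textbf{303} (2019),
1--46.

\bibitem[AK]{AK} L. Ambrosio and B. Kirchheim, \emph{Currents in metric
spaces}, Acta Math. \textbf{185} (2000), 1--80.

\bibitem[Cr]{Cr} C. B. Croke, \emph{Some isoperimetric inequalities and
eigenvalue estimates}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980),
419--435.

\bibitem[DS]{DS} C. Dong and A. Song, \emph{Stability of Euclidean 3-space for
the positive mass theorem}, Invent. Math. \textbf{239} (2025), 287--319.

\bibitem[Ge]{Ge} R. Geroch, \emph{Energy extraction}, Ann. New York Acad. Sci.
\textbf{224} (1973), 108--117.

\bibitem[Gr]{Gr} M. Gromov, \emph{Filling Riemannian manifolds}, J.
Differential Geom. \textbf{18} (1983), 1--147.

\bibitem[HLS]{HLS} L.-H. Huang, D. A. Lee and C. Sormani, \emph{Intrinsic flat
stability of the positive mass theorem for graphical hypersurfaces of
Euclidean space}, J. Reine Angew. Math. \textbf{727} (2017), 269--299.

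\bibitem[HI]{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature
flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59}
(2001), 353--437.

\bibitem[LS]{LS} D. A. Lee and C. Sormani, \emph{Stability of the positive
mass theorem for rotationally symmetric Riemannian manifolds}, J. Reine Angew.
Math. \textbf{686} (2014), 187--220.

\bibitem[Li]{Li} P. Li, \emph{Geometric Analysis}, Cambridge University Press,
2012.

\bibitem[Mo]{Mo} J. Moser, \emph{On the volume elements on a manifold}, Trans.
Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem[N]{N} J. Nash, \emph{Continuity of solutions of parabolic and
elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem[P]{P} P. Petersen, \emph{Riemannian Geometry}, 2nd ed., Graduate
Texts in Mathematics 171, Springer, 2006.

\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{On the proof of the positive
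mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979),
45--76.

\bibitem[So]{So} C. Sormani, \emph{Geometric stability of the Schoen--Yau zero
mass theorem}, arXiv:2604.17599.

\bibitem[SW]{SW} C. Sormani and S. Wenger, \emph{The intrinsic flat distance
between Riemannian manifolds and other integral current spaces}, J.
Differential Geom. \textbf{87} (2011), 117--199.

\bibitem[W]{W} E. Witten, \emph{A new proof of the positive energy theorem},
Comm. Math. Phys. \textbf{80} (1981), 381--402.

\end{thebibliography}

\end{document}
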